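# A short proof that primitive monomial algebras realize prescribed growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenfeld proved that every monotone submultiplicative function with $f(Cn)\ge nf(n)$ is the growth type of a finitely generated primitive monomial algebra. We give a short, self-contained proof. The algebra has two generators and is defined by one explicit recursion, and its primitivity is checked directly from the definition. Greenfeld's companion theorem, on prime algebras with a locally nilpotent ideal, follows by a short additional argument.

## 1. Introduction

Let $F$ be any field and $\mathbb N=\{1,2,\dots\}$. As in [G1], write $f\sim g$ if there are constants $c,D$ with $f(n)\le g(cn)\le f(Dn)$ for all $n\in\mathbb N$. Throughout, $f:\mathbb N\to\mathbb N$ is non-decreasing and, for some constant $C$ and all $n$,

$$f(2n)\le f(n)^2,\qquad f(Cn)\ge nf(n).$$

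The first inequality holds for every submultiplicative $f$. By monotonicity we may take $C\in\mathbb N$.

**Theorem A.** *There is a two-generated primitive monomial $F$-algebra of growth $\sim f$.*

**Theorem B.** *There is a three-generated prime monomial $F$-algebra of growth $\sim f$ with a nonzero locally nilpotent ideal.*

Theorem A contains the main theorem of [G1] (Theorem 1.3), and Theorem B contains its companion (Theorem 1.4).

### Previous proofs

Bartholdi and Smoktunowicz [SB] realized such growth types by monomial algebras that need not be prime. They used sets of words $W_{k+1}=C_kW_k$, where $C_k\subseteq W_k$ is any subset of a prescribed size.

To obtain primitivity, Greenfeld [G1] regularizes $f$, enlarges this system of sets infinitely many times, and passes to a limit. He then quotes four results:

- the Jacobson radical of a graded algebra is homogeneous (Bergman);
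- the Jacobson radical of a monomial algebra is locally nilpotent (Beidar–Fong);
- Okniński's trichotomy for prime monomial algebras;
- finitely generated PI algebras have polynomial growth.

The simplest earlier route I know goes through uniformly recurrent words [G2, Theorem 2.1]. There the sets $C_k$ are chosen by an inductive schedule that treats the words one at a time, waiting in each case for a level with enough room. Two extra conditions on $f$ are needed; they are removed in [G3, Theorem 3.2] by passing to $nf(n)$. Primitivity is deduced from the same four results, together with results on just-infinite algebras.

Greenfeld, Moreira and Zelmanov [GMZ, Proposition 1.2] construct uniformly recurrent words of complexity between $f(n)$ and $nf(n)$, up to equivalence, treating exponential $f$ separately. With Leemann [GLMZ] they obtain complexity equivalent to $nf(n)$. These results do not assume $f(Cn)\ge nf(n)$. Their estimates are finer than ours, but the difference disappears under that assumption.

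### What is new

The contribution is the proof, which uses no outside result beyond the existence of maximal left ideals.

1. **A formula replaces the inductive choices.** We repeatedly double a single word with holes, and at step $k$ we write the binary digits of $k$ into the second copy. Uniform recurrence holds because every binary string is the string of lowest digits of some integer. There is no schedule, no limit of algebras, and no case distinction on $f$.
2. **A direct argument replaces the structure theory.** We show that any simple module in which the sum of the generators fixes a nonzero vector is faithful. The statement of Lemma 2 is known (compare [G2]), but the proof here uses neither radicals nor polynomial identities.
3. **Theorem B is derived from the same language**, with no need to redo the construction.

Several ideas are borrowed. Doubling, and counting factors in two adjacent blocks, come from [SB]. Aiming for uniform recurrence comes from [G2], and making room with an extra factor $n$ comes from [G3]. Words with holes are familiar from Toeplitz sequences. Lemma 2 uses the standard leading-word reduction (see [BBL]) and a minimal-rank argument familiar from Levitzki's theorem on nil semigroups of matrices. Section 4 adapts Zelmanov's example [Z].

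### Notation

A *factor* of a word is a block of consecutive letters, possibly empty. A *language* will mean a set $L$ of words over a finite alphabet that is closed under taking factors. It is *uniformly recurrent* if each word of $L$ is a factor of all sufficiently long words of $L$.

The monomial algebra $A_L$ is the free unital $F$-algebra on the alphabet, modulo the words outside $L$. It has basis $L$. Its growth function $\gamma_L(n)$ is the number of words of $L$ of length at most $n$.

We order words first by length and then lexicographically. This is a well-ordering compatible with multiplication.

## 2. The construction

For $k\ge0$ put

$$h_k=k+1+\lceil\log_2 f(2^k)\rceil,\qquad r_k=2h_k-h_{k+1}.$$

Since $f(2^k)\le f(2^{k+1})\le f(2^k)^2$, we have $k\le r_k<h_k$.

We define words $T_k$ in the symbols $0,1,\ast$, and call $\ast$ a *hole*. Let $T_0$ consist of $d=h_0$ holes, and let

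$$\boxed{\,T_{k+1}=T_kT_k'\,}$$

where **$T_k'$ is $T_k$ with its first $r_k$ holes replaced by the lowest $r_k$ binary digits of $k$**, least significant digit first and padded with zeros. By induction, $T_k$ has length $\ell_k=2^kd$ and exactly $h_k$ holes, because $2h_k-r_k=h_{k+1}$.

For example, $f(n)=2^n$ gives $d=2$, $r_k=k$, and

```
T_0 = **    T_1 = ****    T_2 = ****1***    T_3 = ****1***01**1***
```

A *filling* of a word with holes is obtained by replacing each hole, independently, by $0$ or $1$. **Let $L$ be the set of all factors of fillings of $T_0,T_1,T_2,\dots$.**

**Lemma 1.** *The language $L$ is uniformly recurrent and has at least $2^{h_k}$ words of length $\ell_k$. For all $n\in\mathbb N$,*

$$f(n)\le\gamma_L(2dn),\qquad \gamma_L(n)\le 512\,d^2n^3f(4n).\tag{1}$$

*Proof.* Every filling of $T_m$ is a prefix of a filling of $T_{m+1}$, and every filling of $T_{m+1}$ is a product of two fillings of $T_m$. Hence, for each $k$,

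$$\text{every word of $L$ is a factor of a product of fillings of } T_{k+1}=T_kT_k'.\tag{2}$$

*Recurrence.* It suffices to show that any filling $w$ of any $T_j$ occurs in all long words of $L$. Put $h=h_j$. Let $\varepsilon_0,\dots,\varepsilon_{h-1}$ be the letters that $w$ puts in the holes, from left to right, and set

$$k=2^h+\sum_{i<h}\varepsilon_i2^i.$$

Then $r_k\ge k>h>j$. Since $T_k$ begins with $T_j$, the word $T_k'$ begins with $w$. So every filling of $T_{k+1}$ contains $w$. By (2), so does every word of $L$ of length at least $2\ell_{k+1}$.

*Counting.* The fillings of $T_k$ are $2^{h_k}$ distinct words of length $\ell_k$. By (2), every word of $L$ of length at most $\ell_k$ is a factor of a filling of $T_kT_k'$ or of $T_k'T_k$. Each of these two words has $2^{h_{k+1}}$ fillings, and each filling has at most $(2\ell_k)^2$ factors. Thus

$$f(2^k)\le 2^{h_k}\le\gamma_L(\ell_k)\le 8\ell_k^2\,2^{h_{k+1}}\le 64\,d^2\,8^kf(2^{k+1}).$$

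Given $n$, choose $k$ with $n\le2^k<2n$. Then $n\le\ell_k<2dn$, and (1) follows by monotonicity. ∎

## 3. Primitivity

**Lemma 2.** *Let $L$ be any uniformly recurrent language in which the number of words of length $n$ is unbounded. Then $A=A_L$ is primitive.*

*Proof.* Let $t\in A$ be the sum of the letters. Then $t^n$ is the sum of all words of $L$ of length $n$, so $t^n\ne0$. If $a(1-t)=1$, comparing degrees shows that the degree $n$ component of $a$ is $t^n$ for every $n$, which is impossible. So $1-t$ lies in a maximal left ideal $\mathfrak m$. We show that the simple module $M=A/\mathfrak m$ is faithful.

*No word of $L$ annihilates $M$.* For every $n$, the element $t^n$ fixes the nonzero vector $1+\mathfrak m$. So some word of $L$ of length $n$ does not annihilate $M$. By uniform recurrence, every word of $L$ is a factor of such a word.

*$M$ is infinite-dimensional.* Otherwise, choose a nonempty $v\in L$ with $\dim vM$ minimal. A long word of $L$ contains $v$ in each half, so $vuv\in L$ for some word $u$. Since $vuvM\subseteq vM$, minimality gives $vuvM=vM$. Hence $(vu)^mvM=vM\neq0$, and so $(vu)^m\in L$ for all $m$. By uniform recurrence, every word of $L$ is a factor of a power of $vu$. Then $L$ has at most $|vu|$ words of each length, a contradiction.

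*The annihilator $P$ of $M$ is zero.* Otherwise, let $w\in L$ be the largest word occurring in some nonzero element of $P$. Modulo $P$, the word $w$ is a linear combination of smaller words, and hence so is every word containing $w$. By induction on the order, $A/P$ is spanned by the words of $L$ that do not contain $w$. By uniform recurrence there are only finitely many of these. So $A/P$ and its quotient $M$ are finite-dimensional, a contradiction. ∎

**Proof of Theorem A.** Let $L$ be the language of Section 2. By Lemmas 1 and 2, the two-generated monomial algebra $A_L$ is primitive.

Iterating $f(Cm)\ge mf(m)$ gives $f(C^im)\ge m^if(m)$. Taking $m=4n$ and $i$ large, we see that for any constants $K,j$ there is $D$ such that

$$Kn^jf(4n)\le f(Dn)\quad\text{for all }n\in\mathbb N.\tag{3}$$

By (1) and (3), $f(n)\le\gamma_L(2dn)\le f(2dDn)$ for some $D$ and all $n$. Thus $f\sim\gamma_L$. ∎

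The proof of Lemma 2 is left-right symmetric, so $A_L$ is both left and right primitive.

## 4. A locally nilpotent ideal

**Proof of Theorem B.** Keep the language $L$ of Section 2, and choose $s_k\in L$ of length $3^k$ for each $k\ge0$. With a new letter $z$, define

$$u_0=z,\qquad u_{k+1}=u_ks_ku_k,$$

so that $|u_k|=3^k$. Let $L'$ be the set of factors of the words $u_k$, and let $B=A_{L'}$. By induction, every $u_m$ with $m\ge k$ has the form

$$u_k\,s_{j_1}\,u_k\,s_{j_2}\cdots s_{j_q}\,u_k\qquad\text{with all } j_i\ge k.\tag{4}$$

So for each $k$, every word of $L'$ is a factor of a word of the form (4). Each displayed piece has length at least $3^k$.

*Growth.* Uniform recurrence gives $L\subseteq L'$. Given $n$, choose $k$ with $n\le3^k<3n$. A word of $L'$ of length at most $n$ meets at most two pieces of (4). It is therefore a product, in one of the two orders, of a factor of $u_k$ and a word of $L$ of length at most $n$. Since $u_k$ has at most $9n^2$ factors,

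$$\gamma_L(n)\le\gamma_{L'}(n)\le18n^2\gamma_L(n).$$

Now (1) and (3) give $f\sim\gamma_{L'}$.

*Primeness.* Let $a,b\in B$ be nonzero, with largest words $v,w$ respectively. Both $v$ and $w$ are factors of some $u_k$. Since $u_ks_ku_k\in L'$, there is a word $c$ with $vcw\in L'$. This word has a nonzero coefficient in $acb$, because every other product in the expansion is a smaller word. Thus $aBb\ne0$.

*Local nilpotence.* The nonzero ideal $BzB$ is spanned by the words of $L'$ that contain $z$. It suffices to show that any finite set $S$ of such words generates a nilpotent non-unital subalgebra. Choose $k$ so that all words of $S$ have length at most $3^k/2$. A product of words from $S$ then has no $z$-free factor of length $3^k$. If such a product lies in $L'$, it therefore meets at most one displayed copy of $u_k$ in (4), and fewer than $3^k$ letters of any piece $s_{j_i}$. Its length is thus less than $3^{k+1}$. Hence every product of $3^{k+1}$ elements of $S$ is zero in $B$. ∎
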